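\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Stability of Operator Algebra Products]
{Quasimultipliers and the Stability of Operator Algebra Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Kaneda--Paulsen description of operator algebra products to
representations that are not completely isometric. The worst-case trade-off
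between the distortion of the representation and the norm of the
quasimultiplier is determined, up to absolute constants, in the whole range of
parameters. We also show that the Blecher--Ruan--Sinclair theorem is stable,
with optimal rate $(1+o(1))\,\eps\log_2(1/\eps)$, and we answer two questions
on quasicentralizers.
\end{abstract}
\maketitle

\section{Introduction}
Our starting point is an algebraic identity. Suppose that $X$ is a subspace of
a unital algebra and that $z$ is a quasimultiplier of $X$, so that
$m(x,y)=xzy$ is a product on $X$. Then
\begin{equation}\label{eq:basic}
\mat{u_1&m(u_2,v_1)\\0&v_2}
=\mat{u_1&u_2&0\\0&0&1}\mat{1&0&0\\0&z&0\\0&0&1}\mat{1&0\\0&v_1\\0&v_2},
\end{equation}
and the same holds for matrices over $X$. If the algebra is $B(\cl H)$ and
$\|z\|\le1$, the left side is therefore a contraction whenever the row
$(u_1\ u_2)$ and the column $\smat{v_1\\v_2}$ are. The left side makes sense for
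any product on any operator space. We write $\kappa(m)$ for the supremum of its
norm over all such rows and columns. If the algebra has an identity of norm
one, then $\kappa(m)$ is just $\|m\|_{cb}$.

Kaneda and Paulsen \cite[Theorem 2.6]{KP} proved that $(X,m)$ is completely
isometrically an algebra of operators exactly when $m$ comes from a contractive
quasimultiplier. Kaneda \cite[Theorem 4.1]{Ka} added an equivalent matrix norm
condition, of which $\kappa(m)=1$ is a variant. For unital algebras this is the
theorem of Blecher, Ruan and Sinclair \cite{BRS}. These results give no
estimate once their hypothesis fails, however slightly. At the other extreme,
Blecher's theorem \cite{Bl} represents every completely bounded product, with
distortion as near to $1$ as we please, if the quasimultiplier may be large.

This paper treats the range in between. Let $D(m,r)$ be the least distortion of
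an embedding of $X$ in $B(\cl H)$ under which $m$ is induced by a
quasimultiplier of norm at most $r$. Let $\Delta(K,r)$ be the supremum of
$D(m,r)$ over all products with $\kappa(m)\le K$. Our main result,
Theorem~\ref{th:main}, is that
$$
\Delta(K,r)-1\ \asymp\ (K^2-1)\log\Big(1+\frac1{K(r-K)}\Big)
\qquad\text{for all }r>K\ge1,
$$
with absolute constants, and that $\Delta(K,r)=\infty$ if $K>1$ and $r\le K$.
The isometric characterizations are the case $K=1$.

We then find the exact leading constant near that case. In particular, a unital
algebra with $\|1\|=1$ and $\|m\|_{cb}\le1+\eps$ has a unital Hilbert space
representation $\Phi$ with
$$
\|\Phi\|_{cb}\|\Phi^{-1}\|_{cb}\le1+\eps\log_2(1/\eps)+O(\eps).
$$
One might expect the logarithm to be removable. In fact even its coefficient is
optimal, already for operator space structures on the $3\times3$ matrices
(Theorem~\ref{th:brs}). The last section answers the two questions with which
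\cite{KP} ends.

\section{Quasimultipliers and Distortion}
This section expresses $D(m,r)$ in terms of the matrix norms of $X$. Operator
spaces are complete and non-zero. A {\em product} on $X$ is an associative
bilinear map $m:X\times X\to X$ that is completely bounded in the sense of
Christensen and Sinclair. We use $m$ to multiply rectangular matrices over $X$
and write the result by juxtaposition, so that
$\|xy\|\le\|m\|_{cb}\|x\|\|y\|$. Linear maps act on matrices entrywise, and
$\log$ is the natural logarithm.

\begin{defn}
For a product $m$ on $X$, let
$$
\kappa(m):=\sup\left\{\left\|\mat{u_1&u_2v_1\\0&v_2}\right\|:
\|(u_1\ u_2)\|\le1,\ \left\|\mat{v_1\\v_2}\right\|\le1\right\},
$$
where $u_i,v_i$ are matrices over $X$ of any compatible sizes. For $r>0$, let
$D(m,r)$ be the infimum of $\|\phi^{-1}\|_{cb}$ over all one-to-one complete
contractions $\phi:X\to B(\cl H)$ for which some $z\in B(\cl H)$ satisfies
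$$
\|z\|\le r,\qquad\phi(m(x,y))=\phi(x)z\phi(y)\quad(x,y\in X).
$$
If there is no such $\phi$, then $D(m,r):=\infty$.
\end{defn}

The function $D(m,\cdot)$ is non-increasing and is at least $1$. The matrices
that define $\kappa(m)$ are images of contractions under the map $\Gamma_m$ of
\cite[Theorem 4.1]{Ka}, and we have taken the triangular pattern from there.

\begin{prop}\label{pr:kappa}
For every product $m$ and every $r>0$,
$$\max\{1,\|m\|_{cb}\}\le\kappa(m)\le\max\{1,r\}\,D(m,r).$$
If $(X,m)$ has an identity of norm one, then $\kappa(m)=\|m\|_{cb}$.
\end{prop}
\begin{proof}
The first inequality follows by looking at single blocks. The second follows by
applying \eqref{eq:basic} to $\phi(X)$. In the unital case \eqref{eq:basic}
holds in $X$ itself with $z=1$, which gives $\kappa(m)\le\|m\|_{cb}$.
\end{proof}

By a {\em block matrix} we mean a matrix $x=\smat{a&b\\c&d}$ over $X$ in which
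$a$ and $d$ are square. When $\|m\|_{cb}\|d\|<r$ we may form the Schur
complement
$$F_r(x):=a+\sum_{k\ge1}r^{-k}\,bd^{k-1}c.$$
We shall use the theorem of \cite{BRS} in the following form. If a unital
algebra has matrix norms satisfying Ruan's axioms, with $\|1\|=1$ and
completely contractive multiplication, then it has a completely isometric
homomorphism into some $B(\cl H)$.

\begin{thm}\label{th:formula}
Let $m$ be a product on $X$, and let $r>0$ satisfy $r\ge\|m\|_{cb}$. Then
$$D(m,r)=\sup\{\|F_r(x)\|:x\text{ a block matrix},\ \|x\|<1\}.$$
If this number is finite, the infimum defining $D(m,r)$ is attained with
$z=rI$.
\end{thm}
\begin{proof}
Replacing $m$ by $m/r$, we may assume that $r=1$. Denote the supremum by
$\beta$.

Let $\phi$ and $z$ be as in the definition of $D(m,1)$, and let $\|x\|<1$. The
operator matrix $\smat{\phi(a)&\phi(b)z\\\phi(c)&\phi(d)z}$ is a strict
contraction. Given a vector $\xi$, put $\eta=(I-\phi(d)z)^{-1}\phi(c)\xi$. The
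matrix sends $\xi\oplus\eta$ to $\phi(F_1(x))\xi\oplus\eta$. Hence
$\|\phi(F_1(x))\|\le1$, and so $\beta\le\|\phi^{-1}\|_{cb}$.

Conversely, suppose that $\beta<\infty$, and adjoin an identity to obtain
$X^1=\bb C1\oplus X$. Let $\cl B$ be the set of rectangular matrices over $X^1$
of the form
$$g=A+BRC,\qquad R=\sum_{k\ge0}(xT)^kx,$$
where $\smat{A&B\\C&T}$ is a scalar contraction and $x$ is a matrix over $X$
with $\|x\|<1$. This set contains the scalar contractions and the open matrix
balls of $X$, and it is closed under direct sums. It is also closed under
products. Indeed, if $g'$ is given by primed data, use $x\oplus x'$ and the
contraction
$$
\mat{A&B&0\\C&T&0\\0&0&I}\mat{A'&0&B'\\0&I&0\\C'&0&T'}
=\left(\begin{array}{c|cc}AA'&B&AB'\\\hline CA'&T&CB'\\C'&0&T'\end{array}\right).
$$
The corresponding series sums to $\smat{R&RCB'R'\\0&R'}$, and the resulting
element is $gg'$.

It follows that $\cl B\cap M_n(X^1)$ is absolutely convex and absorbing, and
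that the gauges $|\cdot|$ of these sets are submultiplicative seminorms which
satisfy Ruan's axioms. The scalar part of an element of $\cl B$ is a
contraction. So $|g|$ dominates the norm of the scalar part of $g$, and
$|1|=1$. We claim that
\begin{equation}\label{eq:gauge}
|u|\le\|u\|\le\beta|u|\qquad(u\in M_n(X)).
\end{equation}

Only the second inequality needs proof. If $u\in\cl B\cap M_n(X)$, then $A=0$
in its representation. With $G=(I-B^*B)^{1/2}$, contractivity of
$\smat{0&B\\C&T}$ says that
$$\|C\xi+T\eta\|^2\le\|\xi\|^2+\|G\eta\|^2\qquad\text{for all }\xi,\eta.$$
Thus $T=EG$ for a scalar matrix $E$ with $\|(C\ E)\|\le1$. The block matrix
$y=\smat{B\\G}x\,(C\ E)$ has norm less than $1$, and
$$F_1(y)=BxC+\sum_{k\ge1}BxE(GxE)^{k-1}GxC=BRC=u.$$
Hence $\|u\|\le\beta$, which proves the claim.

The gauges are therefore norms, and \cite{BRS} gives a completely isometric
homomorphism of $(X^1,|\cdot|)$ into some $B(\cl H)$. By \eqref{eq:gauge}, its
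restriction $\phi$ to $X$ is completely contractive and
$\|\phi^{-1}\|_{cb}\le\beta$.
\end{proof}

If $r>\|m\|_{cb}$, then by continuity the supremum may be taken over
$\|x\|\le1$.

\begin{remark}
The ingredients of this proof are familiar. Defining norms by factorization and
then applying \cite{BRS} is the method of Blecher and Paulsen \cite{BP1}.
Pisier \cite[Chapter 6]{Pi} derives Blecher's theorem from the resulting
universal algebras. Meyer \cite{Me} uses linear fractional maps to study
unitizations, and the factorization $T=EG$ is a case of Parrott's lemma
\cite{Par}. The new problem is to estimate the supremum.
\end{remark}

\begin{ex}
Summing a geometric series gives $D(m,r)\le r/(r-1)$ when $\|m\|_{cb}\le1<r$.
Without an identity this cannot be improved, which is why we need $\kappa$.
Give the $2\times2$ matrices the operator space structure of $\ell^\infty_4$,
with the entries as coordinates, and let $m(x,y)=xe_{22}y$. The $(i,j)$ entry
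of $m(x,y)$ is $x_{i2}y_{2j}$, so $\|m\|_{cb}\le1$. The block matrix
$x=\smat{e_{11}&e_{12}\\e_{21}&e_{22}}$ has norm one, and
$F_r(x)=\frac r{r-1}e_{11}$.
\end{ex}

\section{A Quantitative Quasimultiplier Theorem}
We now come to the main result. For $K\ge1$, let $\Delta(K,r)$ be the supremum
of $D(m,r)$ over all operator spaces and all products on them with
$\kappa(m)\le K$. For $r>K$, set
$$\Lambda(K,r):=(K^2-1)\log\Big(1+\frac1{K(r-K)}\Big).$$

\begin{thm}\label{th:main}
Let $K\ge1$.
\begin{enumerate}
\item If $m$ is a product with $\kappa(m)\le K$ and $r>K$, then
$$
D(m,r)\le1+400\,\Lambda(K,r)\quad\text{and}\quad
D(m,r)\le K^7\Big(\frac r{r-K}\Big)^{\log_2K}.
$$
\item If $K>1$, there is a product $m$ with $\kappa(m)\le K$ such that
$D(m,r)\ge1+\Lambda(K,r)/\pi$ for every $r>K$, and $D(m,r)=\infty$ for every
$r\le K$.
\end{enumerate}
In particular, $\Lambda(K,r)/\pi\le\Delta(K,r)-1\le400\,\Lambda(K,r)$ whenever
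$r>K\ge1$.
\end{thm}

Part (2) is proved in Example~\ref{ex:hankel}. For part (1), fix $m$ with
$\kappa(m)\le K$, and put $\tau=1/K$ and $s=K/r$. {\em Until the end of the
proof of part (1), juxtaposition denotes the rescaled product $\tau m$.} This
product is completely contractive, and
\begin{equation}\label{eq:tau}
\left\|\mat{\tau u_1&u_2v_1\\0&\tau v_2}\right\|\le1
\quad\text{if}\quad\|(u_1\ u_2)\|\le1\text{ and }
\left\|\mat{v_1\\v_2}\right\|\le1.
\end{equation}
Theorem~\ref{th:formula} says that $D(m,r)=\beta(s)$, where
$$
\beta(s):=\sup_{\|x\|\le1}\|f_x(s)\|,\qquad
f_x(s):=a+\sum_{k\ge1}s^k\,bd^{k-1}c.
$$

We shall reach the terms of degree $N$ in this series with only about
$\log_2N$ nested applications of \eqref{eq:tau}. Let $x$ and $x'$ be
contractive block matrices of the same shape. Apply \eqref{eq:tau} to the two
block columns of $x$ and to $v_1=(c'\ d')$, $v_2=(a'\ b')$. After interchanging
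two rows we find that
\begin{equation}\label{eq:star}
x\star x':=\left(\begin{array}{cc|c}
\tau a&bc'&bd'\\0&\tau a'&\tau b'\\\hline\tau c&dc'&dd'\end{array}\right)
\end{equation}
is a contraction. This is a series connection in the sense of linear systems
theory. Our use of it was suggested by the way a catalyst vector is reused in
the work of Belovs, Jeffery and Yolcu on quantum algorithms \cite{BY,BJY}.

\begin{lem}\label{le:double}
For $0<s<1$ we have $\beta(s)\le K\beta(s^2)$.
\end{lem}
\begin{proof}
Let $\|x\|\le1$, and write $f_x(s)=E+O$, where $E$ and $O$ collect the even and
the odd powers of $s$. Expanding the series gives
$$
f_{x\star x}(s^2)=\mat{\tau E&s^{-1}O\\\tau^2sO&\tau E},
\quad\text{so}\quad
f_{x\star x}(s^2)\mat{1\\\tau s}=\mat{1\\\tau s}\tau f_x(s).
$$
Hence $\tau\|f_x(s)\|\le\|f_{x\star x}(s^2)\|\le\beta(s^2)$.
\end{proof}

Next we consider the Fej\'er means of $f_x$. For $N\ge1$ let
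$x_N:=\smat{a_N&b_N\\c_N&d^N}$, where
\begin{gather*}
a_N:=a+\sum_{k=1}^{N-1}\Big(1-\frac kN\Big)bd^{k-1}c,\\
b_N:=\frac1{\sqrt N}\sum_{k=0}^{N-1}bd^k,\qquad
c_N:=\frac1{\sqrt N}\sum_{k=0}^{N-1}d^kc.
\end{gather*}

\begin{lem}\label{le:fejer}
Let $x$ be a contractive block matrix and let $M,N\ge1$. Then:
\begin{enumerate}
\item $\|a_N\|\le K^{2\lceil\log_2N\rceil}$;
\item the column with entries $\tau b,\tau bd,\dots,\tau bd^{N-1},d^N$ and the
row with entries $\tau c,\tau dc,\dots,\tau d^{N-1}c,d^N$ are contractions;
\item $(x_N)_M=x_{NM}$, and
$\|a_{NM}-a_N\|\le4K^{2+2\lceil\log_2M\rceil}$.
\end{enumerate}
\end{lem}
\begin{proof}
For $0<\theta\le1$ and $p,q\ge0$ with $p+q=1$, define
\begin{gather*}
x[\theta]:=\mat{\theta^2a&\theta b\\\theta c&d},\\
x\circ_px':=\mat{pa+\sqrt{pq}\,bc'+qa'&\sqrt p\,bd'+\sqrt q\,b'\\
\sqrt p\,c+\sqrt q\,dc'&dd'}.
\end{gather*}
Then $\|x[\theta]\|\le\|x\|$ and
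$x[\theta]\circ_px'[\theta]=(x\circ_px')[\theta]$. Moreover,
$$
(x\circ_px')[\tau]=\mat{\tau\sqrt p&\sqrt q&0\\0&0&1}(x\star x')
\mat{\sqrt p&0\\\tau\sqrt q&0\\0&1}.
$$
So if $x[\theta]$ and $x'[\theta]$ are contractions, then so is
$(x\circ_px')[\tau\theta]$. We also have
\begin{equation}\label{eq:rec}
x_{P+Q}=x_P\circ_{P/(P+Q)}x_Q\qquad(P,Q\ge1).
\end{equation}
For three of the blocks this is immediate. For the upper left block it follows
from the count
\begin{multline*}
(P+Q-k)_+=(P-k)_++(Q-k)_+\\
+\#\{(i,j):0\le i<P,\ 0\le j<Q,\ i+j=k-1\}.
\end{multline*}
By induction on $n$, the matrix $x_N[\tau^n]$ is a contraction whenever
$N\le2^n$. This gives (1).

Let $C_N$ be the column in (2). Clearly $\|C_1\|\le1$. If $\|C_N\|\le1$, then
\eqref{eq:tau} with $u_1=0$, $u_2=C_N$, $v_1=d$, $v_2=b$ shows that
$\|C_{N+1}\|\le1$. For the rows take $u_1=c$, $u_2=d$, $v_2=0$, and let $v_1$
be the preceding row.

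The identity in (3) follows from \eqref{eq:rec} by induction on $M$. By (2),
both $\smat{0&\tau b_N\\0&d^N}$ and $\smat{0&0\\\tau c_N&d^N}$ are
contractions, and hence so is their average $y$. The upper left block of $y_M$
is $\frac{\tau^2}4(a_{NM}-a_N)$. Now apply (1) to $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(1)]
Put $h=\log K$ and $L=\log\frac1{1-s}$. In the present notation,
$$\Lambda:=\Lambda(K,r)=(K^2-1)\log\Big(1+\frac{\tau^2s}{1-s}\Big).$$
Throughout, $x$ is a contractive block matrix.

Suppose first that $K>2^{1/4}$. For $0<t<1$,
$$f_x'(t)=\Big(\sum_{k\ge0}t^kbd^k\Big)\Big(\sum_{k\ge0}t^kd^kc\Big).$$
Each factor has norm at most $(1-t)^{-1}$, and also at most $K(1-t^2)^{-1/2}$
by Lemma~\ref{le:fejer}(2). Therefore
$$
\|f_x'(t)\|\le\frac2{(1-t)^2+\tau^2t(1-t)}
=2K^2\frac d{dt}\log\Big(1+\frac{\tau^2t}{1-t}\Big).
$$
Integrating, we get $\beta(s)-1\le2\Lambda/(1-\tau^2)\le7\Lambda$.

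Now suppose that $K\le2^{1/4}$. By concavity of the logarithm,
$\Lambda\ge(1-\tau^2)L\ge hL$, so it suffices to prove that
$\beta(s)\le1+400hL$. Lemma~\ref{le:fejer}(1) gives $\|a_N\|\le N^\alpha$,
where $\alpha=4\log_2K\le\min\{1,6h\}$. We have
$$f_x(s)=\sum_{N\ge1}(1-s)^2Ns^{N-1}a_N.$$
The weights form a probability distribution on the positive integers with mean
$(1+s)/(1-s)\le e^{2L}$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\beta(s)\le e^{2\alpha L}\le e^{12hL}.
\end{equation}
If $hL\le1/12$, this is at most $1+24hL$.

If $hL>1/12$, set
$$j=\lceil1/(2h)\rceil,\qquad i=\lceil L/(j\log2)\rceil,\qquad N=2^{ij}.$$
Then $K^{2+2j}\le eK^4<6$, $i\le1+3hL$ and $N\ge1/(1-s)$. Using
Lemma~\ref{le:fejer}(3) $i$ times with $M=2^j$, we obtain $\|a_N\|\le1+24i$ for
every contractive block matrix. Apply this to
$\tilde x=\smat{a&b\\sc&sd}$, for which $f_{\tilde x}(1)$ converges absolutely
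to $f_x(s)$. Letting $M\to\infty$ in the upper left block of
$(\tilde x_N)_M=\tilde x_{NM}$ gives
$$f_x(s)=\tilde a_N+\sum_{k\ge0}\tilde b_N(sd)^{Nk}\tilde c_N.$$
Here $\|\tilde b_N\|,\|\tilde c_N\|\le K$ by Lemma~\ref{le:fejer}(2), and
$s^N\le1/e$. So the sum has norm at most $K^2/(1-1/e)<3$, and
$$\beta(s)-1\le24i+3\le27+72hL\le400hL.$$
This proves the first estimate.

For the second, note that $\beta(t)\le K^6$ when $0<t\le1/e$. This follows from
\eqref{eq:jensen} if $K\le2^{1/4}$, and from $\beta(t)\le(1-t)^{-1}<2$
otherwise. With $n=\lceil\log_2\frac1{1-s}\rceil$, Lemma~\ref{le:double} gives
$\beta(s)\le K^n\beta(s^{2^n})\le K^{n+6}$. Since $1/(1-s)=r/(r-K)$, the proof
is complete.
\end{proof}

Taking $K=1$ gives back the known isometric criteria. Following \cite{KP}, let
$OAP(X)$ be the set of products for which $(X,m)$ has a completely isometric
homomorphism into some $B(\cl H)$. Let $\|m\|_{qm}$ be the infimum of $\|z\|$
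over all complete isometries $\phi$ and operators $z$ with
$\phi(m(x,y))=\phi(x)z\phi(y)$.

\begin{cor}[compare \cite{KP,Ka}]\label{co:exact}
For a product $m$ on $X$, the conditions $m\in OAP(X)$, $\|m\|_{qm}\le1$ and
$\kappa(m)=1$ are equivalent.
\end{cor}
\begin{proof}
The first implies the second by taking $z=I$. The second implies the third by
Proposition~\ref{pr:kappa}. If $\kappa(m)=1$, then $D(m,r)=1$ for all $r>1$.
Letting $r\downarrow1$ shows that $\|F_1(x)\|\le1$ whenever $\|x\|<1$, and
Theorem~\ref{th:formula} provides a completely isometric homomorphism.
\end{proof}

It remains to construct the extremal product.

\begin{ex}\label{ex:hankel}
We prove Theorem~\ref{th:main}(2). Let $K>1$, $\tau=1/K$ and $t=K-\tau$. Let
$\cl H=\ell^2$ have basis $e_0,e_1,\dots$, let $S$ be the unilateral shift, and
let $\Gamma$ have matrix entries $1/(\pi(i+j+1))$. Then $\Gamma S=S^*\Gamma$,
and $\|\Gamma\|\le1$ by Hilbert's inequality.

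Let $X$ be the space of all $x=(\alpha,f,g,T_1,T_2)$ with $\alpha\in\bb C$,
$f\in B(\cl H,\bb C)$, $g\in B(\bb C,\cl H)$, $T_i\in B(\cl H)$ and
$T_1\Gamma=\Gamma T_2$. We regard the coordinates as linear maps on $X$, and we
make $X$ an operator space by means of the direct sum of the five maps
$$\alpha,\qquad f,\qquad g,\qquad C:=\mat{\tau f\\T_1},\qquad
R:=(\tau g\ \ T_2).$$
Define
$$m(x,x'):=(t\,f\Gamma g',\ KfT_1',\ KT_2g',\ KT_1T_1',\ KT_2T_2').$$
The relation $T_1\Gamma=\Gamma T_2$ makes $m$ associative.

To see that $\kappa(m)\le K$, take $u_i,v_i$ as in the definition of $\kappa$,
and apply each of the five maps to $w=\smat{u_1&u_2v_1\\0&v_2}$. First,
$$\|\alpha(w)\|\le\left\|\mat{1&t\\0&1}\right\|=\frac{t+\sqrt{t^2+4}}2=K.$$
Next, if $G$ is either $f$ or $C$, then
$$
G(w)=\mat{G(u_1)&G(u_2)&0\\0&0&I}\mat{I&0\\0&KT_1(v_1)\\0&G(v_2)}.
$$
The first factor is a contraction. The second has norm at most $K$, because in
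both cases
$$\left\|\mat{T_1(v_1)\\\tau G(v_2)}\right\|\le
\left\|\mat{C(v_1)\\C(v_2)}\right\|\le1.$$
The maps $g$ and $R$ are handled symmetrically.

Now let $T=(1-\tau^2)I+\tau^2S$, so that $T^*\Gamma=\Gamma T$. Consider
$x=\smat{a&b\\c&d}$ with
\begin{align*}
a&=(1,0,0,0,0),&b&=(0,e_0^*,0,0,0),\\
c&=(0,0,e_0,0,0),&d&=(0,0,0,T^*,T).
\end{align*}
Clearly $\alpha(x)$, $f(x)$ and $g(x)$ have norm one. Since
$TT^*\le(1-\tau^2)I+\tau^2SS^*$,
$$\|C(x)\|^2=\|R(x)\|^2=\|\tau^2e_0e_0^*+TT^*\|\le1.$$
Thus $\|x\|=1$. As $KT=tI+\tau S$, for $r>K$ we get
\begin{align*}
\alpha(F_r(x))&=1+t\,\langle\Gamma(r-KT)^{-1}e_0,e_0\rangle
=1+\frac t\pi\sum_{j\ge0}\frac{\tau^j}{(j+1)(r-t)^{j+1}}\\
&=1+\frac{K^2-1}\pi\log\frac{r-t}{r-K}=1+\frac{\Lambda(K,r)}\pi.
\end{align*}
By Theorem~\ref{th:formula} this is a lower bound for $D(m,r)$. It tends to
infinity as $r\downarrow K$, so by monotonicity $D(m,r)=\infty$ for $r\le K$.
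\end{ex}

\section{A Stable Blecher--Ruan--Sinclair Theorem}
In this section $K$ and $r$ are both near $1$. We show that the second estimate
in Theorem~\ref{th:main}(1) then has the correct leading term, even for unital
algebras. The example is designed so that each doubling in
Lemma~\ref{le:double} really does cost a factor of $K$.

\begin{thm}\label{th:near}
Let $\eps,\delta>0$, and suppose that $\ell:=\log_2(1/\delta)$ satisfies
$\ell\ge8$ and $\eps\ell\le1$. Then, with an absolute implied constant,
$$
\Delta(1+\eps,\,1+\eps+\delta)=1+\eps\ell+O(\eps\log\ell+\eps^2\ell^2).
$$
The lower estimate holds for the algebra $M_3$, with its usual product $m$ and
an operator space structure for which $\|1\|=1$ and $\|m\|_{cb}\le1+\eps$.
\end{thm}
\begin{proof}
Put $K=1+\eps$ and $r=K+\delta\le2$. Theorem~\ref{th:main} gives
$\Delta(K,r)\le K^{\ell+8}$, which is the upper estimate.

For the lower estimate let
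$$n=\lfloor\ell-2\log_2\ell\rfloor\ge2,\qquad N=2^n,\qquad\rho=e^{1/(nN)},$$
and note that $\delta n^2N\le1$. Let $\nu(k)$ be the number of ones in the
binary expansion of $k$, and set
$$R_k:=\operatorname{diag}\big(K^{-\nu(k)},\ \rho^k,\ K^{\nu(N-k)}\big)
\qquad(0\le k\le N).$$
For $0\le l\le n$, call the pairs $(2^lp,2^l(p+1))$ with $0\le p<2^{n-l}$ the
pairs of {\em level} $l$. Let $\cl I$ consist of the pairs of all levels,
together with the pairs $(k,k)$ with $k$ odd and $0<k<N$. Let $X$ be $M_3$ with
the operator space structure given by the embedding
$$x\mapsto\bigoplus_{(i,j)\in\cl I}\phi_{ij}(x),\qquad
\phi_{ij}(x):=K^{-1}R_ixR_j^{-1}.$$

For each $(i,j)\in\cl I$ there is a $k$ with $(i,k),(k,j)\in\cl I$. Take the
midpoint if the level is positive, and an odd endpoint otherwise. Since
$\phi_{ij}(xy)=K\phi_{ik}(x)\phi_{kj}(y)$, we have $\|m\|_{cb}\le K$. Adding a
power of two increases $\nu$ by at most one, so $\nu(j)\le\nu(i)+1$ and
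$\nu(N-i)\le\nu(N-j)+1$ on $\cl I$. Thus $\|\phi_{ij}(1)\|\le1$, with equality
for $(0,N)$. Hence $\|1\|=1$, and $\kappa(m)\le K$ by
Proposition~\ref{pr:kappa}.

Let $\omega=(1-K^{-2n})(1-\rho^{-1})$ and $\eta=e^{-1/n}\sqrt\omega$. We claim
that
$$x:=K\mat{K^{-n}e_{13}&\eta e_{12}\\\eta e_{23}&\rho^{-1}e_{22}}$$
is a contraction in $M_2(X)$. After zero rows and columns are deleted,
$\phi_{ij}(x)$ becomes the scalar matrix
$$
\mat{A&\eta K^{-\nu(i)}\rho^{-j}\\\eta\rho^iK^{-\nu(N-j)}&B},\qquad
\begin{aligned}A&=K^{-n-\nu(i)-\nu(N-j)},\\B&=\rho^{-1-(j-i)}.\end{aligned}
$$
Its entries are non-negative, and the off-diagonal ones are at most
$\sqrt\omega$. So it is a contraction provided that $(1-A)(1-B)\ge\omega$.

For a pair of level $l$, the numbers $i/2^l$ and $(N-j)/2^l$ have complementary
binary digits, so $\nu(i)+\nu(N-j)=n-l$. For odd $k$ we have
$\nu(k)+\nu(N-k)=n+1$. Hence for the pairs $(k,k)$ and those of level $0$ we
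have $A\le K^{-2n}$ and $B\le\rho^{-1}$, which suffices. At a positive level,
$$
1-A\ge1-K^{-n}\ge\tfrac12(1-K^{-2n}),\qquad
1-B\ge1-\rho^{-3}\ge2(1-\rho^{-1}),
$$
because $\rho\le e^{1/8}$. This proves the claim.

Now
$$F_r(x)=\Big(K^{1-n}+\frac{K^2\eta^2}{r-K\rho^{-1}}\Big)e_{13},$$
and $\|e_{13}\|\ge\|\phi_{0N}(e_{13})\|=K^{-1}$. By Theorem~\ref{th:formula},
$$
D(m,r)\ge K^{-n}+(1-K^{-2n})\,q,\qquad
q:=e^{-2/n}\Big(1+\frac\delta{K(1-\rho^{-1})}\Big)^{-1}.
$$
Since $\delta/(1-\rho^{-1})\le2\delta nN\le2/n$, we have $q\ge1-4/n$. Also
$K^{-n}\ge1-n\eps$ and $2n\eps-4n^2\eps^2\le1-K^{-2n}\le2n\eps$. Therefore
$$
D(m,r)\ge1+n\eps-8\eps-4n^2\eps^2
\ge1+\eps\ell-\eps(2\log_2\ell+9)-4\eps^2\ell^2,
$$
as required.
\end{proof}

For a unital algebra $X$ with an operator space structure, let $E(X)$ be the
infimum of $\|\Phi\|_{cb}\|\Phi^{-1}\|_{cb}$ over all one-to-one unital
homomorphisms $\Phi:X\to B(\cl H)$.

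\begin{thm}\label{th:brs}
\leavevmode
\begin{enumerate}
\item Let $0<\eps\le1/2$, and let $m$ be a product on $X$ with
$\kappa(m)\le1+\eps$. Then there is a one-to-one homomorphism
$\Phi:(X,m)\to B(\cl H)$ with
$$\|\Phi\|_{cb}\le1+2\eps,\qquad
\|\Phi^{-1}\|_{cb}\le(1+\eps)^{8+\log_2(1/\eps)}.$$
If $X$ has an identity of norm one, the hypothesis reads
$\|m\|_{cb}\le1+\eps$, and $\Phi$ may be taken to be unital.
\item As $\eps\to0$, the supremum of $E(X)$ over all unital algebras with
$\|1\|=1$ and $\|m\|_{cb}\le1+\eps$ is
$$1+\eps\log_2(1/\eps)+O\big(\eps\log\log(1/\eps)\big).$$
The same holds if only operator space structures on $M_3$ are allowed.
\end{enumerate}
\end{thm}
\begin{proof}
Write $\lambda=\log_2(1/\eps)$. Take $K=1+\eps$ and $r=1+2\eps\le2$.
Theorems~\ref{th:formula} and~\ref{th:main} give a complete contraction $\phi$
such that $\|\phi^{-1}\|_{cb}\le K^{8+\lambda}$ and $r\phi$ is a homomorphism.
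In general we take $\Phi=r\phi$.

In the unital case $P=r\phi(1)$ is an idempotent of norm at most $r$, and its
range is invariant under $\phi(X)$. Let $\Phi(x)$ be the restriction of
$r\phi(x)$ to this range. Then $\Phi$ is a unital homomorphism. Since
$r\phi(x)=\Phi(x)P$, we have $\|\phi(u)\|\le\|\Phi(u)\|\le r\|u\|$ for every
matrix $u$ over $X$. This proves (1), and with it the upper estimate in (2).

For the lower estimate let $\eps$ be small, put $\delta=2\eps\lambda$ and
$r=1+\eps+\delta$, and let $X$ be the algebra of Theorem~\ref{th:near}. Here
$\ell=\lambda-\log_2(2\lambda)$, so
$$D(m,r)\ge1+\eps\lambda-O(\eps\log\lambda).$$
Let $\Phi$ be a one-to-one unital homomorphism on $X$, so that
$\|\Phi^{-1}\|_{cb}\ge1$. If $\|\Phi\|_{cb}>r$, then
$\|\Phi\|_{cb}\|\Phi^{-1}\|_{cb}>1+2\eps\lambda$. Otherwise
$\phi=\Phi/\|\Phi\|_{cb}$ and $z=\|\Phi\|_{cb}I$ are admissible in the
definition of $D(m,r)$, and so $\|\Phi\|_{cb}\|\Phi^{-1}\|_{cb}\ge D(m,r)$.
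\end{proof}

\begin{remark}
Perturbation theorems for the cb-distance, such as those of Ricard and Roydor
\cite{RR}, compare two algebras that are already known to be $C^*$-algebras. In
Theorem~\ref{th:brs} no nearby operator algebra is given in advance, and there
is no assumption on the dimension or the structure of $X$.
\end{remark}

\section{Quasicentralizers}
Finally, we use $\kappa$ to test a weaker multiplier condition from \cite{KP}.
Let $M_l(X)$ and $M_r(X)$ be the left and right multiplier algebras of $X$.
They act on $X$ by multiplication inside the $C^*$-algebra $I(\cl S_X)$, the
injective envelope of the Paulsen system. A bilinear map $m:X\times X\to X$ is
a {\em quasicentralizer} if
$$m(x,y)=\gamma(x)y=x\psi(y)$$
for some completely bounded maps $\gamma:X\to M_l(X)$ and $\psi:X\to M_r(X)$.
Kaneda and Paulsen ask whether such a map must be associative, and whether an
associative one must be induced by a quasimultiplier, that is, must satisfy
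$\|m\|_{qm}<\infty$. They conjecture that both answers are negative. Only the
second one is.

\begin{prop}
Every quasicentralizer is associative. There is a quasicentralizer $m$ with
$\|m\|_{qm}=\infty$.
\end{prop}
\begin{proof}
Associativity in $I(\cl S_X)$ gives
$$m(m(x,y),w)=(\gamma(x)y)\psi(w)=\gamma(x)(y\psi(w))=m(x,m(y,w)).$$

For the example, let $X$ consist of the operators
$$
x(\lambda,\mu):=\bigoplus_{k\ge1}\left(\lambda_k\oplus
\mat{\mu_k&\lambda_k/k\\\lambda_k/k&0}\right),\qquad\lambda,\mu\in c_0,
$$
and let
$m(x(\lambda,\mu),x(\lambda',\mu')):=x(0,(\lambda_k\lambda_k'/k)_k)$. Then
$m(x,y)=\gamma(x)y=x\psi(y)$ for the complete contractions
$$
\gamma(x(\lambda,\mu))=\bigoplus_k(0\oplus\lambda_ke_{12}),\qquad
\psi(x(\lambda,\mu))=\bigoplus_k(0\oplus\lambda_ke_{21}).
$$
By \cite[Theorem 1.7]{BP}, the operators that multiply a concrete operator
space $X$ into itself from the left map completely contractively into $M_l(X)$,
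with the same action on $X$. The same holds on the right. So $m$ is a
quasicentralizer.

If $\|m\|_{qm}<\infty$, then $\kappa(\theta m)=1$ for some $\theta>0$, by
Corollary~\ref{co:exact}. Fix $k$, let $e_k$ be the $k$-th unit vector of
$c_0$, and put $p=x(e_k,0)$, $q=x(0,e_k)$ and $\alpha=(1-k^{-2})^{1/2}$. The
row $(\alpha q\ \ p)$ and the column $\smat{p\\\alpha q}$ have norm one, and
$m(p,p)=q/k$. Hence $\smat{\alpha&\theta/k\\0&\alpha}$ is a contraction. This
means that $\theta/k\le1-\alpha^2=k^{-2}$, which fails for large $k$.
\end{proof}

\begin{remark}
We have not found the best constants in Theorem~\ref{th:main}, and $400$ is
certainly wasteful. Is it always true that $\Delta(K,r)\le1+\Lambda(K,r)$? The
algebra of Example~\ref{ex:hankel} has no identity. Does the lower bound of
Theorem~\ref{th:main} persist for unital algebras when $K$ is fixed and
$r\downarrow K$?
\end{remark}

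\end{document}
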